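\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Arbitrary tangle replacements and torsion in link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eftekhary proved that an oriented replacement of one trivial $(n+1)$-tangle by another changes the torsion order $\Ord(K)$ of a link $K$ by at most $n$. We remove the triviality assumption from both tangles. If $K'$ is obtained from $K$ by an oriented replacement of any $(n+1)$-tangle $T$ by any other, then $\Ord(K)\le n+\max\{\Ord(K'),\Ord(DT)\}$, where $DT$ is the double of $T$. Equality occurs for all values of the three numbers on the right. The inequality also holds for the unoriented torsion order, with no condition on orientations. A second inequality implies that Conway mutation changes either torsion order by at most one.
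\end{abstract}

\section{Introduction}

Alishahi and Eftekhary \cite{AE} found that the torsion order $\Ord(K)$ of the minus knot Floer homology of a knot $K$ is at most its unknotting number. Juh\'asz, Miller and Zemke \cite{JMZ} bounded $\Ord(K)$ in terms of the critical points of knot cobordisms, and deduced that it is smaller than the bridge index. Gong and Marengon \cite{GM} proved cobordism bounds for the unoriented torsion order $\Ord'(K)$. After treating rational tangles in \cite{Ef1}, Eftekhary unified the unknotting and bridge bounds in \cite[Theorem 1.1]{Ef2}: replacing a \emph{trivial} $(n+1)$-tangle by another \emph{trivial} tangle changes $\Ord'$ by at most $n$, and the same holds for $\Ord$ if the replacement is oriented. See \cite{Zhu} for a recent application.

In this paper both tangles are arbitrary. The bound must then involve the removed tangle, since tying a knot in one of its strands can make the torsion order as large as we like. We show that it is enough to know the torsion order of its double, and that the constant $n$ does not change.

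An \emph{$(n+1)$-tangle} is a union of $n+1$ disjoint properly embedded arcs in a ball $B$, knotted and linked in any way. For tangles $S$ and $T$ with the same ends, $\ol S\cup T$ denotes the link obtained by gluing the mirror image of $S$, with reversed orientation, to $T$. The \emph{double} of $T$ is $DT=\ol T\cup T$. If a link $K$ meets $B$ in $T$, we may replace $T$ by any $(n+1)$-tangle $T'$ with the same ends and obtain a link $K'$. The replacement is \emph{oriented} if $K$ and $K'$ carry orientations which agree outside $B$.

Let $\F=\mathbb Z/2$, and let $\mathsf{CFL}(K)$ be the link Floer complex over $\F[u,v]$ of an oriented link with marked points $\mathbf w$ and $\mathbf z$. Thus a disk $\phi$ is counted with the weight $u^{n_{\mathbf w}(\phi)}v^{n_{\mathbf z}(\phi)}$. For rational $r\in[0,1]$ consider the $\F[u,v]$-algebras
\[
\A_0=\F[[u]],\quad v=0,\qquad\text{and}\qquad \A_r=\F[[u^{1/d}]],\quad v=u^{(2-r)/r}\quad(r>0),
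\]
where $d$ is the denominator of $(2-r)/r$. Let $\Ord_r(K)$ be the least $k\ge0$ such that $u^k\in\A_r$ kills the torsion in the homology of $\mathsf{CFL}(K)\otimes\A_r$. The complexes are graded, so the use of power series does not affect the torsion, and
\[
\Ord_0=\Ord,\qquad \Ord_1=\Ord'.
\]
For knots and $r>0$, the number $r\cdot\Ord_r(K)$ is the Upsilon torsion function of Allen and Livingston \cite{AL}.

\begin{thm}\label{thm:main}
Let the link $K'$ be obtained from the link $K$ by replacing an arbitrary $(n+1)$-tangle $T$ with an arbitrary $(n+1)$-tangle $T'$. If $r<1$, assume that the replacement is oriented. Then
\begin{align}
\Ord_r(K)&\le n+\max\{\Ord_r(K'),\ \Ord_r(DT)\},\label{eq:double}\\
\Ord_r(K)&\le n+\max\{\Ord_r(K'),\ \Ord_r(\ol{T'}\cup T)\}.\label{eq:triangle}
\end{align}
For $r=0$, each bound is attained for every $n$ and every pair of values of the two torsion orders on its right-hand side.
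\end{thm}

If $T$ is trivial, then $DT$ is an unlink and \eqref{eq:double} reads $\Ord_r(K)\le n+\Ord_r(K')$, whatever $T'$ is. Eftekhary's theorem is the case where $T'$ is also trivial and $r\in\{0,1\}$. The orientation assumption cannot be dropped for $r=0$, by \cite[Example 3.3]{Ef2}.

Theorem~\ref{thm:main} shows that the torsion order of a link can be read, up to a bounded error, from the two sides of a sphere separately.

\begin{cor}\label{cor:kunneth}
If $S$ and $T$ are $(n+1)$-tangles with the same ends, compatibly oriented if $r<1$, then
\[
\big|\,\Ord_r(\ol S\cup T)-\max\{\Ord_r(DS),\Ord_r(DT)\}\,\big|\le n.
\]
\end{cor}

For $n=0$ this is the connected sum formula, and for trivial $S$ and $T$ it is the bridge bound of \cite{JMZ}. The links $DT$ and $\ol{T'}\cup T$ in Theorem~\ref{thm:main} are two particular closures of $T$. Any knot containing $T$ may be used instead, at an extra cost of at most $n/2$.

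\begin{thm}\label{thm:any}
In the situation of Theorem~\ref{thm:main}, let $K''$ be any knot which meets $B$ in $T$, with the same orientation as $K$ if $r<1$. Then
\[
\Ord_r(K)\le \tfrac32\, n+\max\{\Ord_r(K'),\ \Ord_r(K'')\}.
\]
In particular, if $n=1$, then $\Ord(K)\le 1+\max\{\Ord(K'),\Ord(K'')\}$, and the same holds for $\Ord'$.
\end{thm}

The last statement is sharp. We do not know the best constant in Theorem~\ref{thm:any} for $n\ge2$.

As in \cite{Ef2}, we compare links by counting holomorphic triangles. Lemmas~\ref{lem:divide} and~\ref{lem:mirror} adapt Zemke's ribbon concordance argument \cite{Z5} and the bands used in \cite[Section 1.6]{JMZ}. Indeed, when its three links are knots and $r\in\{0,1\}$, inequality \eqref{eq:triangle} can also be obtained by applying \cite{JMZ,GM} to the cobordism behind Lemma~\ref{lem:mirror}. The main new step is Proposition~\ref{prop:compare}, which reduces \eqref{eq:double} and Theorem~\ref{thm:any} to computations modulo torsion.

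\section{Proof of the main theorems}

Fix $r$ and write $\A=\A_r$. This is a discrete valuation ring in which $u$ divides $v$. We write $[X,Y]=\ad(X)Y=XY+YX$.

We use the following properties of link Floer homology over $\A$; see \cite{OS2,Z2,Z4}. With $2N+2$ marked points it has rank $2^N$. Adding two marked points, or adding a split unknot with two marked points, replaces it by the sum of two copies of itself. The reversed mirror image has the dual complex, and the complex of a connected sum is the tensor product. Hence $\Ord_r$ vanishes on unlinks, is unchanged by split unknots and by passing to the reversed mirror image, and satisfies
\[
\Ord_r(J\#J')=\max\{\Ord_r(J),\Ord_r(J')\}.
\]

Let $P$ be a set of $2N+2\ge4$ points on the sphere $F=\partial B$, each with a \emph{weight} $c_p\in\{u,v\}\subset\A$. A \emph{system} is a trivial tangle $\beta\subset B$ with $\partial\beta=P$, each arc of which has one end of weight $u$ and one of weight $v$. For $r=1$ this is no condition, and for $r<1$ it orients the arcs. A set of \emph{shadows} for $\beta$ is a set of disjoint arcs in $F$ which give $\beta$ when pushed into $B$. We say that $\beta$ \emph{contains} the arcs in such a set.

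The boundaries of neighbourhoods of all shadows but one are attaching curves on $F$. Two systems $\alpha$ and $\beta$ thus give a Heegaard diagram for $\ol\alpha\cup\beta$ with marked points $P$. Denote its homology over $\A$ by $H(\alpha,\beta)$, the torsion submodule by $\Tor(\alpha,\beta)$, and set $M(\alpha,\beta)=H(\alpha,\beta)/\Tor(\alpha,\beta)$.

\begin{lem}\label{lem:structure}
These modules have the following structure.
\begin{enumerate}
\item[(a)] There are associative products $H(\alpha,\beta)\otimes H(\beta,\gamma)\to H(\alpha,\gamma)$, with units $1\in H(\beta,\beta)$.
\item[(b)] On $H(\alpha,\beta)$ there is an operator $\Phi_p$ for each $p\in P$, and an operator $\Phi_e$ for each arc $e$ contained in both $\alpha$ and $\beta$. Each has square zero and satisfies the Leibniz rule $\Phi(xy)=\Phi(x)y+x\Phi(y)$ whenever the three terms are defined. The commutator $[\Phi_p,\Phi_q]$ is the number of arcs of $\alpha$ and $\beta$ joining $p$ to $q$. The operators $\Phi_e$ of disjoint arcs commute with each other and with all $\Phi_p$. If $q$ is an end of $e$ of weight $v$, then $\Phi_q=u\Phi_e$.
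\item[(c)] For $\Pi\subset P$ of even size set $\xi_\Pi=\sum_{p\in\Pi}(c_p/u)\Phi_p$. There are operators $A_\Pi$ and $B_\Pi$ with
\[
u\xi_\Pi=A_\Pi+B_\Pi,\qquad A_\Pi(xy)=A_\Pi(x)y,\qquad B_\Pi(x)y=xA_\Pi(y).
\]
Moreover, $[\Phi_e,A_\Pi]=|\Pi\cap e|$, and $[\Phi_p,A_\Pi]$ is a scalar. If $\Pi$ bounds a union of arcs of $\beta$, then $B_\Pi=0$ on $H(\alpha,\beta)$.
\item[(d)] If $s_0,\dots,s_N$ are shadows for $\beta$, there is a linear map $\tr:H(\beta,\beta)\to\A$ with $\Phi_{s_1}\cdots\Phi_{s_N}(w)=\tr(w)\cdot1$. For every $\gamma$, the pairing $\tr(xy)$ between $M(\beta,\gamma)$ and $M(\gamma,\beta)$ is perfect.
\end{enumerate}
\end{lem}

\begin{proof}
These are the triangle maps of \cite{OS1,OS2}, the basepoint actions of \cite{Sa,Z2,Z3} and the relative homology actions of \cite[Section 5]{Z1}. Unoriented triples are treated in \cite{Fan}. We recall the constructions to make clear that no orientation is needed when $r=1$.

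Choose the attaching curves away from the shadows in question, so that the curves of each system cut $F$ into regions of equal area. All diagrams are then admissible. When a system occurs twice, use a small Hamiltonian translate. Give each $p\in P$ its own variable $u_p$, and count polygons with the weight $\prod u_p^{n_p}$. Boundary degenerations give
\begin{equation}\label{eq:curv}
\partial^2=W_\alpha+W_\beta,
\end{equation}
where $W_\alpha$ is the sum of $u_pu_q$ over the arcs $pq$ of $\alpha$. They have index two, so they do not enter the usual relations for triangles and rectangles. These relations therefore hold with independent variables, and neither they nor \eqref{eq:curv} refer to an orientation. Substituting $u_p=c_p$ gives (a), where the unit is the top generator. As usual, top generators also identify the groups and operators defined by different choices of curves.

The operator $\Phi_p$ is the derivative of $\partial$ with respect to $u_p$, taken before the substitution. If the curves miss an arc $e$ with ends $p,q$, the variables $u_p,u_q$ occur only through their product, and $\Phi_e$ is the derivative with respect to this product. The first derivatives of \eqref{eq:curv} show that these are chain maps. The divided second derivatives give their squares and commutators, and the derivative of the triangle relation is the Leibniz rule. This proves (b).

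For (c), choose a mod $2$ one-chain $\lambda$ in $F$ with boundary $\Pi$. The maps $A_\Pi$ and $B_\Pi$ count disks with an extra factor, namely the intersection number of $\lambda$ with the $\alpha$-boundary, respectively the $\beta$-boundary, of the domain. Up to homotopy they do not depend on $\lambda$. If $\Pi$ bounds arcs of $\beta$, we may take $\lambda$ disjoint from the $\beta$-curves. The two factors add up to $\sum_{p\in\Pi}n_p$, so $A_\Pi+B_\Pi=u\xi_\Pi$. Counting triangles with the same factors gives homotopies for the two product formulas. Finally,
\[
[\partial,A_\Pi]=\sum|\Pi\cap\{p,q\}|\,u_pu_q,
\]
summed over the arcs of $\alpha$. This vanishes after the substitution, and its derivatives give the stated commutators.

For (d), put the curves around $s_1,\dots,s_N$. Each meets its translate in an upper and a lower point, and $\Phi_{s_j}$ changes the $j$th coordinate of a generator from lower to upper and kills the other generators \cite[Proposition 6.5]{OS2}. So $\tr$ is the coefficient of the bottom generator. If $\beta'$ is the translate, the bottom generator for $(\beta,\beta')$ is the top generator for $(\beta',\beta)$. Rotating the triangles, we see that $\tr(xy)$ is the evaluation of $y$ on $1\cdot x$ under the duality between the complexes of $(\gamma,\beta')$ and $(\beta',\gamma)$. This pairing is perfect modulo torsion.
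\end{proof}

Two systems differ by a \emph{band move} if they have sets of shadows which agree, except that two opposite sides of a rectangle in $F$, disjoint from the other shadows, are replaced by the other two sides. The next lemma is familiar from \cite{AE,JMZ}.

\begin{lem}\label{lem:band}
If $\delta$ is obtained from $\beta$ by $m$ band moves, there are $\theta\in H(\beta,\delta)$ and $\theta'\in H(\delta,\beta)$ with $\theta\theta'=u^m\cdot 1$.
\end{lem}

\begin{proof}
We may assume $m=1$. Let $s_0,\dots,s_N$ be the shadows of $\beta$, with $s_2,\dots,s_N$ shared by $\delta$, and let $q$ be an end of $s_1$ of weight $v$. The link $\ol\delta\cup\beta$ is an unlink, so $H(\delta,\beta)$ is free. The operators $\Phi_q,\Phi_{s_2},\dots,\Phi_{s_N}$ commute and have square zero, so they all kill some primitive element $\theta'$. Choose $y$ with $\tr(y\theta')=1$ and set $\theta=\Phi_q\Phi_{s_2}\cdots\Phi_{s_N}(y)$. Then $\theta\theta'=\Phi_q\Phi_{s_2}\cdots\Phi_{s_N}(y\theta')=u\cdot1$.
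\end{proof}

\begin{lem}\label{lem:divide}
Let $\theta\in H(\beta,\delta)$ and $\theta'\in H(\delta,\beta)$ satisfy $\theta\theta'=u^m\cdot1$, and let $f$ and $g$ be right multiplication by $\theta$ and $\theta'$. Suppose that $l\le m$ and that each of $\Pi_1,\dots,\Pi_l$ bounds a union of arcs of $\delta$. Write $\xi_j=\xi_{\Pi_j}$ and $A_j=A_{\Pi_j}$. Then, for every system $\alpha$,
\[
g\,\xi_1\cdots\xi_l\,f=u^{m-l}A_1\cdots A_l\qquad\text{on }H(\alpha,\beta).
\]
\end{lem}

\begin{proof}
For $J\subset\{1,\dots,l\}$ let $\xi_J$ and $A_J$ denote the ordered products. On $H(\beta,\delta)$ we have $u\xi_j=A_j$, so $u^{|J|}\xi_J(\theta)\theta'=u^mA_J(1)$. Since $H(\beta,\beta)$ is free, we may divide by $u^{|J|}$. The Leibniz rule now gives
\[
\xi_1\cdots\xi_l(x\theta)\,\theta'=\sum_J\xi_{J^c}(x)\,\xi_J(\theta)\theta'=u^{m-l}\sum_Ju^{|J^c|}\xi_{J^c}(x)A_J(1).
\]
By Lemma~\ref{lem:structure}(c), $A_j(xy)=u\xi_j(x)y+xA_j(y)$. Iterating this identity shows that the last sum is $A_1\cdots A_l(x\cdot1)$.
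\end{proof}

We next describe arbitrary tangles by systems. Let $P_0\subset F$ be the set of $2n+2$ ends of our tangles. Let $\Ec$ be a finite set of disjoint arcs in $F\setminus P_0$, and let $P$ consist of $P_0$ and their ends. Suppose that a system $\beta$ contains all arcs of $\Ec$ outside a subset $E$. Delete those arcs from $\beta$, attach the arcs of $E$, and push them into $B$. We say that $\beta$ \emph{presents} the resulting tangle, which may have closed components, with the set of \emph{caps} $E$.

Every tangle has a presentation, obtained by pulling its local maxima up to $F$. The weights record its orientation when $r<1$. Caps can be made short by an isotopy, and we may enlarge $\Ec$ by adding a new short arc to all systems under consideration. So several tangles can be presented with disjoint sets of caps. If $\alpha$ and $\beta$ present $S$ and $T$ with disjoint sets of caps, then $\ol\alpha\cup\beta$ is the union of $\ol S\cup T$ with split unknots.

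From now on write $K=\ol S\cup T$, where $S$ may have closed components. Let $\alpha$ present $S$ with caps $E_\alpha$, and let $\gamma$ present $T'$ with caps $E_\gamma$. Let $\beta$ and $\delta$ present tangles $T_\beta$ and $T_\delta$, to be chosen later, with one and the same set of caps $E$. Next to each $e=[p,q]\in E$ add a short arc $e'=[p',q']$, so that $p,q,p',q'$ lie on a short segment in this order, with alternating weights. Let $E'$ be the set of these new arcs, and take
\[
\Ec=E_\alpha\sqcup E_\gamma\sqcup E\sqcup E'.
\]

Let $\varphi_e$ be a diffeomorphism, supported near this segment, which exchanges $e$ and $e'$ by moving them around each other without rotating them. Let $\varphi$ be the product of all $\varphi_e$, and set
\[
\beta^*=\varphi(\beta),\qquad\delta^*=\varphi(\delta).
\]
These systems present $T_\beta$ and $T_\delta$ with caps $E'$. Moving a short arc of a system around $F$ does not change the system. Hence $\varphi(\gamma)=\gamma$ and $\varphi(\beta^*)=\beta$. For a set $I$ of arcs, write $\Phi_I=\prod_{e\in I}\Phi_e$.

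\begin{lem}\label{lem:unit}
The module $\Tor(\alpha,\beta)$ is spanned by the elements $\Phi_I(x\eta)$ with $I\subset E'$, $x\in\Tor(\alpha,\beta^*)$ and $\eta\in H(\beta^*,\beta)$.
\end{lem}

\begin{proof}
Apply the maps $\varphi_e$ one at a time. Consider one step, from $\beta_0$ to $\beta_1=\varphi_e(\beta_0)$. We claim that $\Tor(\alpha,\beta_0)$ is spanned by the elements $w$ and $\Phi_{e'}w$ with $w\in\Tor(\alpha,\beta_1)\cdot H(\beta_1,\beta_0)$. The lemma follows from this by induction, since $\alpha$, $\beta_0$ and $\beta$ all contain $e'$, and so $\Phi_{e'}(w)\eta=\Phi_{e'}(w\eta)+w\Phi_{e'}(\eta)$ for $\eta\in H(\beta_0,\beta)$.

The system $\beta_1$ is obtained from $\beta_0$ by deleting $e'$, sliding the ends $(p,q)$ along the segment to $(p',q')$, and adding $e$. If instead we slide these ends to $(p,q')$ and add the arc $[q,p']$, we get a system $\mu$. It differs from each $\beta_i$ by a band move, which joins the short arc of $\beta_i$ to the neighbouring end.

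Let $\Pi=\{q,p'\}$, $\xi=\xi_\Pi$ and $A=A_\Pi$. Lemmas~\ref{lem:band} and~\ref{lem:divide} give right multiplications $f_i:H(\alpha,\beta_i)\to H(\alpha,\mu)$ and $g_i:H(\alpha,\mu)\to H(\alpha,\beta_i)$ with
\[
g_if_i=u,\qquad g_i\xi f_i=A\qquad(i=0,1).
\]
On $H(\alpha,\beta_0)$ we have $1=[\Phi_{e'},A]=[\Phi_{e'},g_0\xi f_0]$. So $\Tor(\alpha,\beta_0)$ is spanned by the elements $g_0(y)$ and $\Phi_{e'}g_0(y)$ with $y\in\Tor(\alpha,\mu)$. It remains to show that every such $y$ lies in $\Tor(\alpha,\beta_1)\cdot H(\beta_1,\mu)$.

On $H(\alpha,\beta_1)$ we have $\Phi_e^2=0$ and $[\Phi_e,A]=1$. Thus $H(\alpha,\beta_1)=Z\oplus AZ\cong Z^2$, where $Z=\ker\Phi_e$. Define $\iota:Z^2\to H(\alpha,\mu)$ and $\pi:H(\alpha,\mu)\to Z^2$ by
\[
\iota(x_1,x_2)=f_1x_1+\xi f_1x_2,\qquad \pi(y)=(\Phi_eg_1\xi y,\ \Phi_eg_1y).
\]
Then $\pi\iota(x_1,x_2)=(x_1+\Phi_eg_1\xi^2f_1x_2,\ x_2)$, so $\pi\iota$ is invertible and $\pi$ is onto. The link $\ol\alpha\cup\beta_1$ is the union of $\ol\alpha\cup\mu$ with a split unknot, and both links have the marked points $P$. Hence $H(\alpha,\mu)\cong H(\alpha,\beta_1)\cong Z^2$. A surjection between isomorphic finitely generated modules is bijective, so $\pi$ and $\iota$ are isomorphisms. Therefore $y=f_1x_1+\xi f_1x_2$ with $x_1$ and $x_2$ torsion, and the Leibniz rule for $\xi$ finishes the proof.
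\end{proof}

For systems $\mu$ and $\nu$ which contain the arcs of $E_\gamma$, let $\Gamma(\mu,\nu)\subset M(\mu,\nu)$ be the submodule spanned by the classes
\[
\Phi_I(yz),\qquad I\subset E_\gamma,\quad y\in H(\mu,\gamma),\quad z\in H(\gamma,\nu).
\]
We think of these as the classes which factor through $T'$. By Lemma~\ref{lem:structure}, $\Gamma(\mu,\nu)$ is invariant under all $\Phi_p$ and $A_\Pi$. It is also invariant under $\Phi_e$ for every $e\in\Ec$ contained in $\mu$ and $\nu$, since such an arc either belongs to $E_\gamma$ or is contained in $\gamma$.

\begin{prop}\label{prop:compare}
Let $k=\max\{\Ord_r(K'),\Ord_r(\ol{T_\beta}\cup T_\delta)\}$. If $u^cM(\beta^*,\delta)\subset\Gamma(\beta^*,\delta)$, then
\[
u^{c+k}\,\Tor(\alpha,\beta)\cdot H(\beta,\delta)=0.
\]
\end{prop}

\begin{proof}
The systems $\alpha,\beta,\delta$ contain the arcs of $E'$. By Lemma~\ref{lem:unit} and the Leibniz rule, it suffices to show that $u^{c+k}x\eta=0$ for $x\in\Tor(\alpha,\beta^*)$ and $\eta\in H(\beta^*,\delta)$.

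By assumption, $u^c\eta$ is the sum of a torsion element and of terms $\Phi_I(yz)$ as above. The torsion element is killed by $u^k$, since $\ol{\beta^*}\cup\delta$ is $\ol{T_\beta}\cup T_\delta$ up to split unknots. For the other terms we have
\[
x\,\Phi_I(yz)=\sum_{J\subset I}\Phi_{I\setminus J}\big(\Phi_J(x)\,y\,z\big).
\]
Here $\Phi_J(x)y$ belongs to $\Tor(\alpha,\gamma)$, which is killed by $u^k$ because $\ol\alpha\cup\gamma$ is $K'$ up to split unknots.
\end{proof}

The next lemma verifies the hypothesis of the proposition. Its point is that the exponent does not depend on the number of caps.

\begin{lem}\label{lem:free}
Suppose that $T_\delta$ has no closed components, and that $M(\beta^*,\delta)\cdot M(\delta,\gamma)\subset u^aM(\beta^*,\gamma)$ for some $a\ge0$. Then $a\le n$ and $u^{n-a}M(\beta^*,\delta)\subset\Gamma(\beta^*,\delta)$.
\end{lem}

\begin{proof}
Let $E=\{e_1,\dots,e_m\}$. The shadows of $\delta$ are the arcs of $\Ec\setminus E$ and further arcs $s_0,\dots,s_{n+m}$. Use Lemma~\ref{lem:structure}(d), omitting $s_0$, to choose $y\in H(\delta,\gamma)$ and $z\in H(\gamma,\delta)$ with $\tr(yz)=1$. If $q_j$ is an end of $s_j$ of weight $v$, then
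\[
\Phi_{\Ec\setminus E}\,\Phi_{q_1}\cdots\Phi_{q_{n+m}}(yz)=u^{n+m}\cdot1.
\]
The Leibniz rule applies to all these operators except those of $E_\gamma$. So $u^{n+m}\cdot1=\sum_i\Phi_{E_\gamma}(y_iz_i)$ for some $y_i\in H(\delta,\gamma)$ and $z_i\in H(\gamma,\delta)$. Let $f_i$ and $g_i$ be right multiplication by $y_i$ and $z_i$. On $H(\beta^*,\delta)$ we obtain
\begin{equation}\label{eq:nm}
u^{n+m}=\Big(\prod_{e\in E_\gamma}\ad(\Phi_e)\Big)\sum_ig_if_i.
\end{equation}

Since $T_\delta$ has no closed components, we can follow it from one end of $e_j$ to $P_0$. Let $\Pi_j$ be the boundary of the union of the arcs of $\delta$ on this path. Then $|\Pi_j\cap e_l|$ is odd exactly when $j=l$. With the notation of Lemma~\ref{lem:divide}, we have $A_j=u\xi_j$ on $H(\beta^*,\delta)$. On $H(\beta^*,\gamma)$, the commutator $[A_j,\Phi_{e_l}]$ is $1$ for $j=l$ and $0$ otherwise. As the $A_j$ commute with $f_i$ and $g_i$,
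\[
g_if_i=\ad(A_1)\cdots\ad(A_m)(g_i\Phi_Ef_i)=u^m\,\ad(\xi_1)\cdots\ad(\xi_m)(g_i\Phi_Ef_i).
\]
Substitute this in \eqref{eq:nm} and cancel $u^m$ on the free module $M(\beta^*,\delta)$. Each $f_i$ has image in $u^aM(\beta^*,\gamma)$, so $g_i\Phi_Ef_i$ has image in $u^a\Gamma(\beta^*,\delta)$. This submodule is invariant under the $\xi_j$ and the $\Phi_e$ with $e\in E_\gamma$. Thus $u^nM(\beta^*,\delta)\subset u^a\Gamma(\beta^*,\delta)$, which gives both claims.
\end{proof}

For a tangle $Y$ and a link $L$, let $Y\#L$ denote a tangle obtained by forming the connected sum of an arc of $Y$ with a component of $L$.

\begin{lem}\label{lem:mirror}
Let $Y$ be an $(n+1)$-tangle with the same ends as $T$, compatibly oriented if $r<1$. We can choose $\beta$ and $\delta$ so that:
\begin{enumerate}
\item[(a)] $T_\delta=Y\#(\ol Y\cup T)$, and $T_\beta$ is the union of $T$ with split unknots, each formed by a cap contained in $\beta$;
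\item[(b)] there are $\theta\in H(\beta,\delta)$, $\theta'\in H(\delta,\beta)$ and an endomorphism $\Xi$ of $H(\alpha,\delta)$ such that, for every $x\in H(\alpha,\beta)$, the element $u^nx$ is a sum of terms $\Phi_I\big(\Xi(\Phi_J(x)\theta)\,\theta'\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $B$ with the lower half-space and $F$ with its boundary plane, both completed at infinity. Choose a line $\ell\subset F$ with $P_0$ on its left, and let $\rho$ be the reflection of $F$ in $\ell$. Present $Y$ by shadows $s_0,\dots,s_{n+m}$ and caps $e_1,\dots,e_m$ to the left of $\ell$. On the right add the shadows $\rho(s_i)$ and the caps $e_{m+j}=\rho(e_j)$, giving $\rho(p)$ the weight opposite to that of $p$.

Take a copy of $T$ below the left half-plane and rotate it by $\pi$ about $\ell$. It now lies above the right half-plane, where it closes the mirror image of $Y$ to the link $\ol Y\cup T$. Pull its local minima down to $F$ and add them as short shadows. What remains above $F$ is a trivial tangle. Its shadows, together with $e_1,\dots,e_{2m}$, form the set of caps $E$. The resulting system presents the split union of $Y$ and $\ol Y\cup T$.

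Join each $s_i$ to $\rho(s_i)$ by a $\rho$-symmetric rectangle which crosses $\ell$ once, choosing the rectangles disjoint. Let $\delta$ be the result of the band move for $i=0$. It presents $Y\#(\ol Y\cup T)$.

After the remaining $n+m$ moves, each end $p$ of an arc $s_i$ is joined to $\rho(p)$ by a symmetric shadow which crosses $\ell$ once. Rotating the left half of this shadow about $\ell$, through $B$, sweeps out a disk. Hence any disjoint family of such shadows represents the same tangle, namely the semicircles about $\ell$ from $p$ to $\rho(p)$. Rotating the copy of $T$ back along these semicircles shows that the system presents $T$ together with $m$ split unknots. Now choose the symmetric shadows so that, for each $j\le m$, the two starting at the ends of $e_j$ bound a thin rectangle with $e_j$ and $e_{m+j}$. Let $\beta$ be the result of the band moves on these $m$ rectangles. It contains $e_1,\dots,e_{2m}$, and (a) holds.

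The systems $\beta$ and $\delta$ differ by $n+2m$ band moves. Let $\theta$ and $\theta'$ be given by Lemma~\ref{lem:band}. The arcs of $\delta$ and the caps $e_1,\dots,e_{2m}$ form no closed curve, because $Y$ has no closed component and the first band joins two different arcs. So, as in the previous proof, there are sets $\Pi_1,\dots,\Pi_{2m}$, each bounding a union of arcs of $\delta$, with $|\Pi_j\cap e_l|$ odd exactly when $j=l$. Lemma~\ref{lem:divide} gives $g\,\Xi f=u^nA_1\cdots A_{2m}$ for $\Xi=\xi_1\cdots\xi_{2m}$. Therefore
\[
u^n=\ad(\Phi_{e_1})\cdots\ad(\Phi_{e_{2m}})(g\,\Xi f)\qquad\text{on }H(\alpha,\beta),
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \eqref{eq:double}, let $\beta=\delta$ present $T$. Lemma~\ref{lem:free} with $a=0$ shows that Proposition~\ref{prop:compare} applies with $c=n$ and $k=\max\{\Ord_r(K'),\Ord_r(DT)\}$. Since $H(\beta,\beta)$ contains the unit, $u^{n+k}$ kills $\Tor(\alpha,\beta)$.

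For \eqref{eq:triangle}, apply Lemma~\ref{lem:mirror} with $Y=T'$. Up to split unknots, $\ol\alpha\cup\beta$ is $K$ and $\ol\alpha\cup\delta$ is $K'\#(\ol{T'}\cup T)$. Let $k$ be the torsion order of this connected sum. If $x$ is torsion, then $u^k$ kills each $\Phi_J(x)\theta$, and so $u^{n+k}x=0$.

Sharpness is proved in Examples~\ref{ex:one} and~\ref{ex:two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kunneth}]
Inequality \eqref{eq:double} with $T'=S$ bounds $\Ord_r(\ol S\cup T)$ from above. Next apply \eqref{eq:triangle} to the link $DT$, replacing $T$ by $S$. Both links on the right have the torsion order of $\ol S\cup T$, so $\Ord_r(DT)\le n+\Ord_r(\ol S\cup T)$. The same holds for $DS$ by symmetry.
\end{proof}

For Theorem~\ref{thm:any} we use Proposition~\ref{prop:compare} in both directions. By duality, the two exponents add up to $n$.

\begin{lem}\label{lem:either}
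Let $\beta$ and $\delta$ be as in Lemma~\ref{lem:mirror}, and suppose that $\ol Y\cup T$ is a knot. Then for some $a\in[0,n]$,
\[
u^{n-a}M(\beta^*,\delta)\subset\Gamma(\beta^*,\delta)\qquad\text{and}\qquad u^aM(\delta^*,\beta)\subset\Gamma(\delta^*,\beta).
\]
\end{lem}

\begin{proof}
The tangle $T_\delta$ has no closed components. Take the largest $a$ allowed in Lemma~\ref{lem:free}. This gives the first inclusion. By Lemma~\ref{lem:structure}(d),
\[
\tr\big(M(\beta^*,\delta)\cdot M(\delta,\gamma)\cdot M(\gamma,\beta^*)\big)=u^a\A.
\]
Write $M=M(\delta,\beta^*)$ and let $\mathfrak m\subset\A$ be the maximal ideal. By duality again, $M(\delta,\gamma)\cdot M(\gamma,\beta^*)$ lies in $u^aM$ but not in $u^a\mathfrak mM$. So $u^{-a}\Gamma(\delta,\beta^*)$ is a submodule of $M$ whose image $V$ in $M/\mathfrak mM$ is nonzero. We show that $V$ is the whole space.

The link $\ol\delta\cup\beta^*$ consists of a knot and of circles formed by arcs $e\in\Ec$ contained in both systems. Let $p_1,\dots,p_{2l+2}$ be the marked points of the knot in cyclic order, so that there are $N-l$ circles. Choose an end $p_e$ of each such arc $e$, and consider the two lists of $N$ operators
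\[
(D_i)=\big(\Phi_{p_1},\Phi_{p_3},\dots,\Phi_{p_{2l-1}},(\Phi_e)_e\big),\qquad
(X_i)=\big(\Phi_{p_2},\Phi_{p_4},\dots,\Phi_{p_{2l}},(A_{\{p_e,p_1\}})_e\big).
\]
They all preserve $V$. The $D_i$ commute and have square zero. The matrix of scalars $[D_i,X_j]$ is block triangular, with unitriangular diagonal blocks. After replacing the $X_j$ by linear combinations, we may assume that it is the identity matrix.

Choose a nonzero $w\in V$ killed by all $D_i$. The $2^N$ vectors $X_Iw$, for $I\subset\{1,\dots,N\}$, are independent: given a relation, apply $D_I$ for a maximal $I$ occurring in it to get $w=0$. Since $M$ has rank $2^N$, we obtain $V=M/\mathfrak mM$. Nakayama's lemma gives $\Gamma(\delta,\beta^*)=u^aM(\delta,\beta^*)$. Finally, $\varphi$ takes $(\delta,\gamma,\beta^*)$ to $(\delta^*,\gamma,\beta)$ and fixes $E_\gamma$, which gives the second inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
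Write $K''=\ol Y\cup T$ and choose $\beta$ and $\delta$ by Lemma~\ref{lem:mirror}. Up to split unknots, $\ol{T_\beta}\cup T_\delta$ is $\ol{K''}\#K''$. So the number $k$ in Proposition~\ref{prop:compare} is $\max\{\Ord_r(K'),\Ord_r(K'')\}$, and it is the same when $\beta$ and $\delta$ are exchanged. Lemma~\ref{lem:either} and the proposition give
\[
u^{n-a+k}\,\Tor(\alpha,\beta)\cdot\theta=0,\qquad u^{a+k}\,\Tor(\alpha,\delta)\cdot\theta'=0.
\]
If $x\in\Tor(\alpha,\beta)$, each term in Lemma~\ref{lem:mirror}(b) is therefore killed both by $u^{n-a+k}$ and by $u^{a+k}$. Hence
\[
\Ord_r(K)\le n+k+\min\{a,n-a\}\le\tfrac32\,n+k.
\]
The last statement of the theorem follows because $\Ord$ and $\Ord'$ are integers.
\end{proof}

\section{Examples and computations}

We first prove that Theorem~\ref{thm:main} is sharp, and then give two applications. Write $J_k=T_{k+1,k+2}$ for the torus knot with bridge index $k+1$. By \cite{JMZ}, $\Ord(J_k)=k$.

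\begin{ex}\label{ex:one}
Fix $n,k,k'\ge0$ and let $l=\max\{k,k'\}$. Put $J=J_{n+l}$ in bridge position with $n+1$ of its maxima above the others. A level sphere cuts $J$ as $\ol R\cup Q$, where $R$ is a trivial $(n+1)$-tangle and $Q$ has $l$ maxima. Joining each of these maxima to its mirror image by an oriented band turns $DQ$ into the double of a trivial tangle. Each band is a replacement of trivial $2$-tangles, so $\Ord(DQ)\le l$. Corollary~\ref{cor:kunneth} gives $n+l\le n+\Ord(DQ)$. Hence $\Ord(DQ)=l$.

If $k\ge k'$, take $K=J$ and $T=Q$. Let $T'$ be a compatibly oriented trivial tangle which closes $\ol R$ to the unknot, with $J_{k'}$ then tied in one strand. If $k<k'$, take $T=R\#J_k$, $K=\ol Q\cup T$ and $T'=Q$. In both cases
\[
\Ord(DT)=k,\qquad\Ord(K')=k',\qquad\Ord(K)=n+\max\{k,k'\},
\]
so \eqref{eq:double} is an equality.
\end{ex}

\begin{ex}\label{ex:two}
Keep this notation and suppose that $k\le k'$. The knot $\ol J\#J$ becomes $DQ$ after $n$ oriented band moves, which join arcs of $R$ to their mirror images. Enclose the bands in small balls, and connect the balls along $n-1$ arcs of the knot to form a single ball. (For $n=0$, take a small ball meeting the knot in one arc.) The moves then form one oriented replacement of $(n+1)$-tangles $T$ and $T'$, and $\ol{T'}\cup T$ is a connected sum of unknots. After tying $J_k$ in a strand of $T$ we have
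\[
\Ord(\ol{T'}\cup T)=k,\qquad\Ord(K')=k',\qquad\Ord(K)=n+k'.
\]
Exchanging the roles of $S$ and $T$ exchanges the two torsion orders on the right of \eqref{eq:triangle}. This covers the case $k>k'$.
\end{ex}

\begin{ex}
Theorem~\ref{thm:main} obstructs embeddings of tangles, because it makes no assumption on the complementary tangle. Let $p\ge7$ be odd, and let $Q$ be the $2$-tangle left after removing any trivial $2$-tangle from $T_{p,2p+1}$. By \cite[Example 3.1]{Ef2}, $\Ord'(T_{p,2p+1})=(p-1)/2$. So \eqref{eq:double} shows that every knot $K'$ containing $Q$ satisfies
\[
\Ord'(K')\ge\frac{p-3}{2}\ge2.
\]
Knots with thin knot Floer homology have $\Ord'\le1$. Thus $Q$ embeds neither in the unknot nor in any alternating knot. The determinant obstruction of Krebes \cite{Kr} gives no information here, since $T_{p,2p+1}$ has determinant one.
\end{ex}

\begin{ex}
Let $K^\mu$ be a Conway mutant of a knot $K$. With a suitable orientation, $K^\mu$ agrees with $K$ outside the mutation ball. After a rotation, and possibly a reversal of orientation, it also agrees with $K$ inside the ball. Neither operation changes the torsion orders. So $K^\mu$ can serve as both $K'$ and $K''$ in Theorem~\ref{thm:any}, and by symmetry
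\[
|\Ord(K)-\Ord(K^\mu)|\le1\qquad\text{and}\qquad|\Ord'(K)-\Ord'(K^\mu)|\le1.
\]
\end{ex}

\begin{ex}
Cut $K=J_n$ along a bridge sphere. Both sides are trivial $(n+1)$-tangles, so $K'$ and $K''$ can be taken to be unknots. Hence, for $r=0$, the term $3n/2$ in Theorem~\ref{thm:any} cannot be replaced by anything smaller than $n$. The best constant thus lies between $n$ and $\lfloor3n/2\rfloor$, and it equals $1$ for Conway spheres. The trefoil gives the same conclusion for $\Ord'$ when $n=1$. Is the best constant equal to $n$ for every $n$?
\end{ex}

\end{document}
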